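\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\fish}{\mathfrak{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tpt}{\ensuremath{(\mathbf{2}+\mathbf{2})}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{A Dobi\'nski formula for the Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The $n$th Fishburn number counts matchings on $2n$ points with no
  neighbor nestings, and also unlabeled \tpt-free posets on $n$
  elements. Zagier found its asymptotic expansion. We show that, for
  $n\ge2$, it is the integer nearest to an explicit convergent series
  with positive terms. A similar series counts the matchings with no
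  left-nestings and no right-crossings, studied by Claesson and
  Linusson.

  Both formulas come from writing the Fishburn numbers as the moments
  of a signed density. The same density shows that the numbers are
  log-convex, and that their Hankel determinants of order $r$ are
  positive from index $4r$ on. Nevertheless, they are not the moments
  of any positive measure, so their generating function has no
  continued fraction with non-negative weights.
\end{abstract}

\maketitle

\section{Introduction}

Draw a perfect matching of $\{1,\dots,2n\}$ as $n$ arcs above a line.
Two arcs \emph{nest} when one lies below the other. If their left ends
are adjacent they form a \emph{left-nesting}, and if their right ends
are adjacent they form a \emph{right-nesting}. Left- and
right-crossings are defined in the same way from pairs of arcs that
cross. For instance, $(1,6)$ and $(2,4)$ form a left-nesting but not a
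right-nesting.

There are $(2n-1)!!$ matchings in all. Claesson and
Linusson~\cite{CL} proved that $n!$ of them have no left-nesting. Those
with no right-nesting either were introduced by Stoimenow~\cite{stoim},
in order to bound the number of Vassiliev knot invariants. They are
counted by the \emph{Fishburn numbers} $\fish_0,\fish_1,\dots$, which
begin
\begin{equation}\label{eq:table}
  1,\ 1,\ 2,\ 5,\ 15,\ 53,\ 217,\ 1014,\ 5335,\ 31240.
\end{equation}
Zagier~\cite{zagier} showed that their generating function is
$$
F(t)=\sum_{n\ge0}\fish_nt^n=\sum_{m\ge0}\,\prod_{i=1}^m\bigl(1-(1-t)^i\bigr),
$$
and he derived an asymptotic expansion with leading term
$$
\fish_n\sim\frac{12\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\;n!\,\sqrt n\,
\Bigl(\frac6{\pi^2}\Bigr)^n .
$$
Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} later proved
that $\fish_n$ also counts unlabeled \tpt-free posets on $n$ elements,
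and ascent sequences of length $n$. An \emph{ascent sequence} is a
sequence $(x_1,\dots,x_n)$ of non-negative integers with $x_1=0$, in
which each later entry exceeds the number of preceding ascents by at
most one.

Can $\fish_n$ be given by a convergent series, as the Bell numbers are
by Dobi\'nski's formula and the partition numbers by
Rademacher's~\cite{rad}? We show (Theorem~\ref{thm:dobinski}) that for
every $n\ge2$ it is the integer nearest to
$$
2\sqrt3\,\sum_{k\ge1}\binom{n+k-1}{n}\frac{\sinh 2v_k}{\cosh 3v_k},
\qquad\text{where } v_k=\frac\pi6\sqrt{24k-1}.
$$
The difference is less than $n^{-23/24}$, although the numbers
themselves grow factorially. Replacing the binomial coefficient by
$\binom kn$ gives the number of matchings with no left-nestings and no
right-crossings (Corollary~\ref{cor:primitive}).

Our second question concerns continued fractions. Both $(2n-1)!!$ and
$n!$ are moment sequences of positive measures, and both count Motzkin
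paths whose steps carry positive weights depending on the height; see
Flajolet~\cite{flajolet}. Such encodings can also keep track of
crossings and nestings~\cite{KaZe}. At first sight the Fishburn numbers
belong to the same family. If we write
$$
F(t)=\cfrac{1}{1-\cfrac{c_1t}{1-\cfrac{c_2t}{1-\cdots}}},
$$
then $c_1,c_2,\dots$ begins $1$, $1$, $1$, $2$, $3/2$, $5/2$, $34/15$.
We prove that the Fishburn numbers are log-convex and that all their
Hankel determinants of order $r$ and index at least $4r$ are positive
(Theorem~\ref{thm:hankel}). Even so, they are not a moment sequence
(Theorem~\ref{thm:not-moments}). They are the moments of a signed
density $\rho$ (Theorem~\ref{thm:density}). To the right of $1$ this
density takes negative values, but only within $3\cdot10^{-9}$ of~$1$.

The main input is an identity of Zagier, recalled below. The idea of
summing the divergent series in that identity to an analytic function
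is not new: its Borel transform and Borel sums were studied by Costin
and Garoufalidis~\cite{CG}, whose work is the closest to ours. What we
add is the passage to a density in the variable $1/t$, an explicit
bound on that density, and the consequences just described. We make no
progress on the larger question that led Stoimenow to these matchings,
namely the true growth rate of the number of Vassiliev invariants.

\section{A signed density}

Let $\chi(m)=1$ if $m\equiv\pm1\pmod{12}$, let $\chi(m)=-1$ if
$m\equiv\pm5\pmod{12}$, and let $\chi(m)=0$ otherwise.
Zagier~\cite{zagier} proved the identity of formal power series
\begin{equation}\label{eq:zagier}
  e^{-s/24}F(1-e^{-s})=\sum_{n\ge0}a_ns^n,\qquad a_n=\frac{T_n}{24^n\,n!},
\end{equation}
in which the Glaisher numbers $T_n=1,23,1681,\dots$ are given by
$$
T_n=\frac{(2n+1)!}{2\sqrt3\,(\pi/6)^{2n+2}}\sum_{m\ge1}\frac{\chi(m)}{m^{2n+2}}.
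$$
For $x$ in the right half-plane, define
$$
\theta(x)=\sum_{m\ge1}m\chi(m)\,e^{-\pi^2m^2x/6}
\quad\text{and}\quad w(x)=\sqrt{2\pi x}\;\theta(x).
$$

\begin{lemma}\label{lem:w}
  For all $n\ge0$ we have $a_n=\int_0^\infty x^nw(x)\,dx$, and the
  integral converges absolutely.
\end{lemma}

\begin{proof}
  The $m$th term of $\theta$ contributes
  $\sqrt{2\pi}\,\Gamma(n+3/2)(6/\pi^2)^{n+3/2}\chi(m)m^{-2n-2}$. These
  contributions are absolutely summable, so we may integrate termwise.
  Since $\Gamma(n+3/2)=\sqrt\pi\,(2n+1)!/(2^{2n+1}n!)$, the sum is
  $$
  \frac{6\sqrt3\,(2n+1)!}{n!\,\pi^{2n+2}}\Bigl(\frac32\Bigr)^n
  \sum_{m\ge1}\frac{\chi(m)}{m^{2n+2}}=a_n.\qedhere
  $$
\end{proof}

The series in \eqref{eq:zagier} is therefore represented by the function
$$
G(s)=\int_0^\infty\frac{w(x)}{1-sx}\,dx,
$$
which is holomorphic on $\C\setminus[0,\infty)$ and satisfies
$G(\bar s)=\overline{G(s)}$.

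\begin{lemma}\label{lem:G}
  The restriction of $G$ to the upper half-plane extends continuously
  to the closed upper half-plane, where $|G(s)|<11/4$. For $s>0$ the
  boundary values satisfy
  $$\im G(s+i0)=\pi\,w(1/s)/s.$$
\end{lemma}

\begin{proof}
  In the sector $0\le\arg x\le\pi/4$ we have
  $$
  |w(x)|\le\sqrt{2\pi|x|}\,\sum_{\gcd(m,6)=1}m\,e^{-\pi^2m^2|x|/(6\sqrt2)}.
  $$
  The right side is $O(|x|^{-1/2})$ near $0$ and decays exponentially
  at infinity. If $\im s>0$, then the pole $x=1/s$ lies in the lower
  half-plane. We may thus move the path of integration to the ray
  $\arg x=\pi/4$.

  For $x$ on that ray and $\im s\ge0$, the argument of $sx$ lies in
  $[\pi/4,5\pi/4]$, and so $|1-sx|\ge1/\sqrt2$. Continuity now follows
  by dominated convergence. The sum of $m^{-2}$ over all $m$ prime to
  $6$ is $\pi^2/9$, and hence
  $$
  |G(s)|\le\sqrt2\,\sqrt{2\pi}\;\Gamma(3/2)
  \Bigl(\frac{6\sqrt2}{\pi^2}\Bigr)^{3/2}\frac{\pi^2}9
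  =\frac{(6\sqrt2)^{3/2}}9<\frac{11}4.
  $$
  The last claim is the Sokhotski--Plemelj formula, applied to the
  original integral. It applies because $w$ is real, smooth and
  integrable on $(0,\infty)$.
\end{proof}

\begin{theorem}\label{thm:density}
  There is a real function $\rho$, continuous on
  $(0,1)\cup(1,\infty)$ and exponentially decreasing at infinity, such
  that
  $$
  \fish_n=\int_0^\infty u^n\rho(u)\,du\qquad(n\ge0).
  $$
  It satisfies
  \begin{equation}\label{eq:bound}
    |\rho(u)|\le0.88\,u^{-23/24}\,|1-u|^{-1/24}.
  \end{equation}
  For $u>1$, and with $s=\log\bigl(u/(u-1)\bigr)$, it is given by
  \begin{equation}\label{eq:rho}
    \rho(u)=\sqrt{2\pi}\;u^{-1}e^{s/24}s^{-3/2}\,\theta(1/s).
  \end{equation}
\end{theorem}

\begin{proof}
  The map $s=-\Log(1-t)$ sends $\C\setminus[0,\infty)$ into itself, and
  it preserves the upper half-plane. Thus $R(t)=e^{s/24}G(s)$ is
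  holomorphic on $\C\setminus[0,\infty)$, and
  $R(\bar t)=\overline{R(t)}$. By Lemma~\ref{lem:G}, it has continuous
  boundary values on both sides of the cut except at $t=1$, and
  $$
  |R(t)|\le\tfrac{11}4\,|1-t|^{-1/24}.
  $$
  Apply Cauchy's formula to a keyhole contour around the cut. By the
  last bound, the large circle and the small arcs at $0$ and $1$
  contribute nothing in the limit. We obtain
  \begin{equation}\label{eq:cauchy}
    R(t)=\frac1\pi\int_0^\infty\frac{\im R(\tau+i0)}{\tau-t}\,d\tau
    =\int_0^\infty\frac{\rho(u)}{1-tu}\,du,
  \end{equation}
  where $\rho(u)=\im R(1/u+i0)/(\pi u)$.

  Since $11/(4\pi)<0.88$, the bound on $R$ gives \eqref{eq:bound}. If
  $u>1$, then $t=1/u$ corresponds to the positive number
  $s=\log(u/(u-1))$, and Lemma~\ref{lem:G} gives \eqref{eq:rho}. In
  this range
  \begin{equation}\label{eq:x}
    u-1\le1/s\le u,
  \end{equation}
  so $\rho$ decreases exponentially at infinity. In particular, all its
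  moments converge absolutely.

  It remains to identify the moments. Let $t$ tend to $0$ through
  negative values, so that $s$ is negative too. Then $1-sx\ge1$ for
  $x\ge0$, and Lemma~\ref{lem:w} gives
  $$
  \Bigl|G(s)-\sum_{n<N}a_ns^n\Bigr|\le|s|^N\int_0^\infty x^N|w(x)|\,dx
  $$
  for every $N$. By \eqref{eq:zagier}, the asymptotic expansion of
  $R(t)$ is therefore $\sum\fish_nt^n$. The same estimate, applied to
  \eqref{eq:cauchy}, shows that the coefficient of $t^n$ in this
  expansion is $\int_0^\infty u^n\rho(u)\,du$.
\end{proof}

Next we determine enough about the sign of $\rho$ for our purposes. Put
$b=1+3\cdot10^{-9}$.

\begin{lemma}\label{lem:sign}
  The density $\rho$ has the following properties:
  \begin{enumerate}
  \item\label{pos} $\rho(u)>0$ for $u\ge b$;
  \item\label{neg} $\rho(u)<0$ in a neighborhood of $u=1/(1-e^{-24})$;
  \item\label{big} $u^8\rho(u)\ge100$ for $3\le u\le7$.
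  \end{enumerate}
\end{lemma}

\begin{proof}
  With $z=e^{-4\pi^2x}$ we have
  $$
  z^{-1/24}\theta(x)=1-5z-7z^2+\sum_{m\ge11}m\chi(m)z^{(m^2-1)/24}.
  $$
  The exponents $j=(m^2-1)/24$ that occur in the last sum are distinct
  integers, with $j\ge5$ and $m\le3j$. For $0<z\le1/5$ that sum is thus
  at most $3\sum_{j\ge5}jz^j\le20z^5<0.01$ in absolute value.

  By \eqref{eq:rho}, the sign of $\rho(u)$ is that of $\theta(x)$ at
  $x=1/s$. If $u\ge b$, then $s\le20$ and $z\le e^{-\pi^2/5}<0.14$.
  Hence $1-5z-7z^2>0.16$, which proves \eqref{pos}. If $s=24$, then
  $z=e^{-\pi^2/6}$ lies between $0.19$ and $0.2$. Hence
  $1-5z-7z^2<-0.2$, which proves \eqref{neg}.

  Finally, let $3\le u\le7$. Then $x\ge2$, and so
  $\theta(x)\ge0.99\,e^{-\pi^2x/6}$. From \eqref{eq:rho} and
  \eqref{eq:x} we get
  $$
  u^8\rho(u)\ge2.48\,u^7(u-1)^{3/2}e^{-\pi^2u/6}.
  $$
  The right side is log-concave. It exceeds $110$ at $u=3$ and $290$ at
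  $u=7$, and \eqref{big} follows.
\end{proof}

\section{Rounding a series}

For $0\le a<n$, let $\fish_{n,a}$ be the number of ascent sequences
$(x_1,\dots,x_n)$ such that $x_i\ne x_{i+1}$ for $1\le i\le a$. In
particular, $\fish_{n,0}=\fish_n$. Repeating an entry of a sequence, or
deleting such a repetition, does not affect whether it is an ascent
sequence. Hence exactly $\fish_{n-j}$ ascent sequences of length $n$
have $x_i=x_{i+1}$ at $j$ prescribed positions. Inclusion--exclusion and
Theorem~\ref{thm:density} then give
\begin{equation}\label{eq:fna}
  \fish_{n,a}=\sum_{j=0}^a(-1)^j\binom aj\fish_{n-j}
  =\int_0^\infty u^{n-a}(u-1)^a\rho(u)\,du.
\end{equation}

\begin{theorem}\label{thm:dobinski}
  Let $n\ge2$ and $0\le a<n$, and put $v_k=\frac\pi6\sqrt{24k-1}$. Then
  $$
  \biggl|\,\fish_{n,a}-2\sqrt3\,\sum_{k\ge1}\binom{n+k-1-a}{n}
  \frac{\sinh2v_k}{\cosh3v_k}\biggr|<0.91\,n^{-23/24}<\frac12.
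  $$
  In particular, $\fish_n$ is the integer nearest to the series with
  $a=0$.
\end{theorem}

\begin{proof}
  We split the integral \eqref{eq:fna} at $u=1$. The part over
  $(1,\infty)$ will turn out to be the series, and the part over $(0,1)$
  the error.

  For $u>1$ substitute $u=1/(1-e^{-s})$, so that $u-1=ue^{-s}$ and
  $|du|=u^2e^{-s}\,ds$. By \eqref{eq:rho}, the first part equals
  $$
  \sqrt{2\pi}\int_0^\infty\frac{e^{-(a+1)s}}{(1-e^{-s})^{n+1}}\;
  e^{s/24}s^{-3/2}\,\theta(1/s)\,ds.
  $$
  By the binomial theorem,
  $$
  \frac{e^{-(a+1)s}}{(1-e^{-s})^{n+1}}=\sum_{k\ge1}\binom{n+k-1-a}{n}e^{-ks},
  $$
  where the terms with $k\le a$ are zero. We also use the classical
  integral
  $$
  \int_0^\infty s^{-3/2}e^{-\alpha s-\beta/s}\,ds
  =\sqrt{\pi/\beta}\;e^{-2\sqrt{\alpha\beta}}\qquad(\alpha,\beta>0).
  $$
  Take $\alpha=k-1/24$ and $\beta=\pi^2m^2/6$. Then
  $2\sqrt{\alpha\beta}=mv_k$ and
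  $m\sqrt{2\pi}\sqrt{\pi/\beta}=2\sqrt3$. Integrating termwise therefore
  gives
  $$
  2\sqrt3\,\sum_{k\ge1}\binom{n+k-1-a}{n}\sum_{m\ge1}\chi(m)e^{-mv_k}.
  $$
  This double series converges absolutely, which justifies the
  interchange. With $y=e^{-v}$, the inner sum is evaluated by
  $$
  \sum_{m\ge1}\chi(m)y^m=\frac{y-y^5-y^7+y^{11}}{1-y^{12}}
  =\frac{y-y^5}{1+y^6}=\frac{\sinh2v}{\cosh3v}.
  $$

  By \eqref{eq:bound}, the part over $(0,1)$ is at most
  $$
  0.88\,\frac{\Gamma(n-a+\frac1{24})\,\Gamma(a+\frac{23}{24})}{n!}
  $$
  in absolute value. The numerator is a log-convex function of $a$, so
  its maximum is attained at $a=0$ or at $a=n-1$. We have
  $\Gamma(25/24)<1<\Gamma(23/24)<1.03$, and
  $\Gamma(n-1/24)<\Gamma(n+1/24)$ for $n\ge2$. The maximum is thus at
  $a=0$. Log-convexity of $\Gamma$ also gives
  $\Gamma(n+1/24)\le n^{1/24}\Gamma(n)$. The error is therefore less
  than $0.88\cdot1.03\,n^{-23/24}<0.91\,n^{-23/24}$, and this is below
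  $0.47$ for $n\ge2$.
\end{proof}

At the other extreme, $a=n-1$, we are counting ascent sequences in which
neighboring entries always differ. Dukes and Parviainen~\cite{DP} put
these in bijection with upper triangular zero-one matrices that have $n$
ones and no zero row or column. Claesson and Linusson~\cite{CL} put the
same matrices in bijection with the matchings of the next result.

\begin{corollary}\label{cor:primitive}
  For $n\ge2$, the number of matchings of $\{1,\dots,2n\}$ with no
  left-nestings and no right-crossings is the integer nearest to
  $$
  2\sqrt3\,\sum_{k\ge n}\binom kn\frac{\sinh2v_k}{\cosh3v_k}.
  $$
\end{corollary}

\section{Hankel determinants}

Let $H_r(n)=\det(\fish_{n+i+j})_{0\le i,j<r}$ be the Hankel determinant
of order $r$ and index $n$. For example,
$H_2(n)=\fish_n\fish_{n+2}-\fish_{n+1}^2$.

\begin{theorem}\label{thm:hankel}
  If $n\ge4r$, then $H_r(n)>0$. Moreover,
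  $\fish_n\fish_{n+2}>\fish_{n+1}^2$ for every $n\ge0$.
\end{theorem}

\begin{proof}
  We may assume that $r\ge2$. By Theorem~\ref{thm:density}, the Hankel
  matrix is positive definite provided that
  $\int_0^\infty u^np(u)^2\rho(u)\,du>0$ for every nonzero real
  polynomial $p$ of degree less than $r$. Normalize $p$ so that
  $\int_3^7p(u)^2\,du=1$. By Lemma~\ref{lem:sign}, the range $u\ge b$
  contributes at least $100\cdot3^{n-8}$.

  To bound $p$ on $[0,b]$, expand it in the polynomials
  $\frac12\sqrt{2j+1}\,P_j\bigl((u-5)/2\bigr)$, where $P_j$ is the
  Legendre polynomial. These are orthonormal on $[3,7]$. Laplace's
  integral for $P_j$ shows that $|P_j(x)|\le(2|x|)^j$ for real $x$ with
  $|x|\ge1$. So, by the Cauchy--Schwarz inequality,
  $$
  p(u)^2\le\frac14\sum_{j<r}(2j+1)25^j\le\frac{r^2\,25^{r-1}}4
  \qquad(0\le u\le b).
  $$
  The error estimate in the proof of Theorem~\ref{thm:dobinski} gives
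  $\int_0^1u^n|\rho(u)|\,du<1/2$, and \eqref{eq:bound} gives
  $\int_1^bu^n|\rho(u)|\,du<b^n/2$. It is thus enough to show that
  $$
  100\cdot3^{n-8}>b^n\,r^2\,25^{r-1}/4.
  $$
  Since $3>b$, we need only treat $n=4r$, where the inequality reads
  $$
  16\,(81/25)^{r-2}>r^2b^{4r}.
  $$
  This holds for $r=2$. Increasing $r$ by one multiplies the left side
  by $81/25$ and the right side by at most $9b^4/4$, so it holds for all
  $r\ge2$.

  In particular, $H_2(n)>0$ for $n\ge8$. The cases $n\le7$ can be read
  off from~\eqref{eq:table}.
\end{proof}

Some condition relating $n$ to $r$ is needed in
Theorem~\ref{thm:hankel}, as we now show.

\begin{theorem}\label{thm:not-moments}
  For no $N\ge0$ is $\fish_N,\fish_{N+1},\fish_{N+2},\dots$ the moment
  sequence of a positive measure on $\R$. Consequently, for every $N$
  there is an $r$ with $H_r(N)\le0$.
\end{theorem}

\begin{proof}
  Suppose that $\nu$ is such a measure. Its $n$th moment is at most
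  $(N+n)!$, because the matchings counted by $\fish_{N+n}$ have no
  left-nestings. Hence $\int\cosh(u/2)\,d\nu(u)$ is finite. The signed
  measure $u^N\rho(u)\,du$ on $(0,\infty)$ has exponentially decreasing
  density, and by Theorem~\ref{thm:density} it has the same moments as
  $\nu$.

  The Fourier transforms of these two measures are thus holomorphic in
  a strip around the real axis, and they have the same Taylor series at
  $0$. It follows that the measures are equal. This contradicts
  part~\eqref{neg} of Lemma~\ref{lem:sign}.

  The second claim follows from Hamburger's theorem: a sequence whose
  Hankel determinants of index $0$ are all positive is the moment
  sequence of a positive measure on $\R$.
\end{proof}

Give the up-steps of a Motzkin path weight $1$, the level steps at
height $h$ weight $\beta_h$, and the down-steps from height $h$ weight
$\lambda_h$. The generating function of the weighted paths is the
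Jacobi continued fraction with these coefficients~\cite{flajolet}.

\begin{corollary}
  There are no real numbers $\beta_h$ and non-negative numbers
  $\lambda_h$ for which the Motzkin paths of length $n$ have total
  weight $\fish_n$ for all $n$. In particular, $F(t)$ has no expansion
  as in the introduction with all $c_i\ge0$.
\end{corollary}

\begin{proof}
  Let $J$ be the real symmetric tridiagonal matrix with diagonal entries
  $\beta_h$ and off-diagonal entries $\sqrt{\lambda_h}$, and let $e$ be
  the first unit vector. The total weight of the paths of length $n$ is
  $\langle J^ne,e\rangle$. The Hankel matrices of index $0$ of this
  sequence are Gram matrices of the vectors $J^ie$, and so they are
  positive semidefinite. By Hamburger's theorem the sequence is a moment
  sequence, and Theorem~\ref{thm:not-moments} shows that it is not
  $(\fish_n)$.

  A fraction with coefficients $c_i\ge0$ is the special case in which
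  $\beta_h=c_{2h}+c_{2h+1}$ and $\lambda_h=c_{2h-1}c_{2h}$, with $c_0=0$.
\end{proof}

\section{Two problems}

The proof of Theorem~\ref{thm:not-moments} does not locate a bad
determinant. The interval on which we found $\rho$ to be negative is
very short, which suggests that the first one has a very large order.

\begin{problem}
  Determine the least $r$ for which $H_r(0)\le0$.
\end{problem}

Weight each matching of $\{1,\dots,2n\}$ that has no left-nestings by
$y$ raised to its number of right-nestings, and let $\fish_n(y)$ be the
total weight. This distribution was proposed for study in~\cite{CL}. It
interpolates between $\fish_n(0)=\fish_n$, which is not a moment
sequence, and $\fish_n(1)=n!$, which is.

\begin{problem}
  Is $y=1$ the only real number for which $\fish_n(y)$ is a moment
  sequence? Does Theorem~\ref{thm:dobinski} extend to the coefficients
  of $\fish_n(y)$?
\end{problem}

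\begin{thebibliography}{9}

\bibitem{BCDK} M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes and
  S.~Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding
  permutations, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010)
  884--909.

\bibitem{CL} A.~Claesson and S.~Linusson, $n!$ matchings, $n!$ posets,
  \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011) 435--449.

\bibitem{CG} O.~Costin and S.~Garoufalidis, Resurgence of the
  Kontsevich--Zagier series, \emph{Ann. Inst. Fourier} \textbf{61}
  (2011) 1225--1258.

\bibitem{DP} M.~Dukes and R.~Parviainen, Ascent sequences and upper
  triangular matrices containing non-negative integers,
  \emph{Electron. J. Combin.} \textbf{17} (2010) \#R53.

\bibitem{flajolet} P.~Flajolet, Combinatorial aspects of continued
  fractions, \emph{Discrete Math.} \textbf{32} (1980) 125--161.

\bibitem{KaZe} A.~Kasraoui and J.~Zeng, Distribution of crossings,
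  nestings and alignments of two edges in matchings and partitions,
  \emph{Electron. J. Combin.} \textbf{13} (2006) \#R33.

\bibitem{rad} H.~Rademacher, On the partition function $p(n)$,
  \emph{Proc. London Math. Soc. (2)} \textbf{43} (1937) 241--254.

\bibitem{stoim} A.~Stoimenow, Enumeration of chord diagrams and an upper
  bound for Vassiliev invariants, \emph{J. Knot Theory Ramifications}
  \textbf{7} (1998) 93--114.

\bibitem{zagier} D.~Zagier, Vassiliev invariants and a strange identity
  related to the Dedekind eta-function, \emph{Topology} \textbf{40}
  (2001) 945--960.

\end{thebibliography}
\end{document}
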